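# Algebraic Filtering with Exact Focusing for Smaller Zero-Error Quantum Architectures

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum architecture search (QAS) looks for small circuits that solve a task accurately. The QUEST-A method of Yu et al. reports its largest gains on three variational quantum eigensolver (VQE) tasks, using 105 to 420 parameters. We replace statistical filtering by symmetry and training by finite linear algebra. This gives exact ground-state circuits with 9 CNOT gates and 11 angles for the Heisenberg benchmark, and with 12 CNOT gates and 15 angles for the Ising benchmark.

For every even number $n$ of qubits, one fixed architecture with $n^2/4+n-1$ CNOT gates prepares every real fermionic Gaussian state. This covers a ground state of every transverse-field Ising or XY ring, whatever its couplings. Real orbital rotations need at most $n^2/2+n-2$ CNOT gates, and real $k$-particle Slater determinants at most $k(n-k)+4n$. Each bound halves the leading term of the best construction known to us. All results are proved, and no experiments are reported.

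## 1. Introduction

Many quantum machine learning methods train a parameterized circuit against a loss function. The layout of the circuit decides which states can be reached, and its two-qubit gates account for much of the hardware error.

QAS automates the choice of layout. Existing methods use learned predictors (Zhang et al., 2021), training-free proxies (He et al., 2024; Zhu et al., 2025) or reinforcement learning (Kundu and Mangini, 2025). QUEST-A (Yu et al., 2024) alternates a proxy filter with training. It reports energy errors of $5.9\times10^{-15}$ for H₂, $1.7\times10^{-14}$ for a five-qubit Heisenberg model, and $2.8\times10^{-8}$ for a six-qubit transverse-field Ising model (TFIM). These methods do not guarantee that a solution survives the filter, or that training finds it.

At such precision, the main remaining question is circuit size, and the strongest competitors are exact constructions. The TFIM ground state is fermionic Gaussian, and Gaussian states have a normal form that is optimal among matchgate circuits (Langer et al., 2026). We show that an architecture outside the matchgate family does better.

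We make three contributions.

1. We halve the leading CNOT count for real Gaussian states, real orbital rotations and real Slater determinants. For orbital rotations we also halve the leading depth (Theorem 1).
2. We solve the TFIM and Heisenberg benchmarks exactly, with 12 and 9 CNOT gates. The circuits have 28 times and about 16 times fewer parameters than those of QUEST-A (Theorems 2 and 3).
3. We prove that no search over nearest-neighbour matchgate circuits can match our asymptotic two-qubit gate count. We also show that no ancilla-free architecture for real Gaussian states can save more than another factor $2+o(1)$ in CNOT gates (Appendix B).

## 2. Related Works

### 2.1. Quantum Architecture Search

Situ et al. (2026) survey the field. The VQE tasks used by Yu et al. follow Zhang et al. (2021) and He et al. (2024). Later numerical searches on spin models include Zhu et al. (2025) and Kundu and Mangini (2025). Niu et al. (2026) argue that energy accuracy alone is an insufficient measure for QAS.

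### 2.2. Exact Ansätze for Spin Models

Zero error by itself is not new. An alternating ansatz with $n/2$ layers reaches the ground state of the uniform TFIM ring (Ho and Hsieh, 2019). For $n=6$ it has 18 $ZZ$ rotations, or 36 CNOT gates when compiled directly. Translation-invariant chains also have Fourier-transform circuits (Verstraete et al., 2009), which do not cover general couplings. Heisenberg eigenstates can be prepared by Bethe circuits (Sopena et al., 2022) or by generic synthesis (Iten et al., 2016).

### 2.3. Circuits for Free Fermions

A real orbital rotation factors into $n(n-1)/2$ Givens rotations, and a Slater determinant needs $k(n-k)$ of them (Kivlichan et al., 2018; Jiang et al., 2018). Each costs two CNOT gates. Givens networks remain the standard compilation (Sung et al., 2026).

The normal form of Langer et al. (2026) uses $n^2/4$ matchgates for a general Gaussian state with $n$ even. Of these, $n/2$ act on product inputs and cost one CNOT gate, so the total is $n(n-1)/2$ CNOT gates.

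Our ingredients have earlier sources:

- An XY chain is dual to two Ising chains (Peschel and Schotte, 1984). Kökcü et al. (2022) use the two commuting chains to compress circuits, but leave them on the same qubits.
- Gaussian unitaries can be compiled from $4\times4$ orthogonal blocks (Zhao, 2023).
- Matchgates on $m$ qubits extend to a representation of $\mathfrak{so}(2m+1)$ (Knill, 2001).
- States can be prepared from entangled pairs and half-size unitaries (Plesch and Brukner, 2011).

The new step is to apply the duality as a linear-size circuit, and then eliminate blocks separately on the two half-size registers.

## 3. Methodology

### 3.1. Overview

We count CNOT gates and allow arbitrary single-qubit gates, as in the gate set $\{R_X,R_Y,R_Z,\mathrm{CNOT}\}$ of QUEST-A. Global phases are ignored. Let $n=2m$; an odd size can be padded with one idle qubit.

The Jordan–Wigner Majorana operators are

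$$a_j=Z_1\cdots Z_{j-1}X_j,\qquad b_j=Z_1\cdots Z_{j-1}Y_j .$$

For $u\in\mathbb R^n$ write $a(u)=\sum_j u_ja_j$, and similarly for other families of operators.

For $R\in O(n)$, the *real Gaussian state* $|R\rangle$ is defined by

$$\big(a(Ru)+i\,b(u)\big)|R\rangle=0\qquad\text{for all }u\in\mathbb R^n. \tag{1}$$

Equivalently, $-i\,a(Ru)b(u)$ fixes $|R\rangle$ for every unit vector $u$. An orthonormal basis gives $n$ commuting involutions whose nonempty products are traceless, so the state exists and is unique. Multiplying these involutions shows that the parity $\Pi=Z_1\cdots Z_n$ has value $\det R$ on $|R\rangle$.

For $O\in O(n)$, the *real orbital rotation* $U_O$ conjugates $a(u)$ to $a(Ou)$ and $b(u)$ to $b(Ou)$. A *real Slater determinant* is a state $U_O|1^k0^{n-k}\rangle$. It depends only on the span of the first $k$ columns of $O$.

**Theorem 1.** For even $n$, the following circuits exist, are exact, and use no ancillas.

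- (a) Every $|R\rangle$ is prepared with at most $n^2/4+n-1$ CNOT gates.
- (b) Every $U_O$ is implemented with at most $n^2/2+n-2$ CNOT gates.
- (c) Every real $k$-particle Slater determinant is prepared with at most $k(n-k)+4n$ CNOT gates.
- (d) With unrestricted connectivity, every $U_O$ is implemented in CNOT depth $n+O(\log n)$, with $n^2/2+O(n)$ CNOT gates.

In (a)–(c), the CNOT pattern depends only on $n$ and $k$, and joins qubits at distance at most two. The angles are computed with $O(n^3)$ arithmetic operations and elementary function evaluations.

The construction has three parts. *Algebraic filtering* moves the $a$ and $b$ operators to separate registers. *Exact focusing* finds the angles within a register. *Synthesis* joins the two.

### 3.2. Algebraic Filtering

Regard the even qubits $2,4,\dots,n$ as a chain of length $m$. Let $\mu_{2k-1},\mu_{2k}$ be the $X$-type and $Y$-type Jordan–Wigner operators of its $k$-th qubit, and put $\mu_{n+1}=Z_2Z_4\cdots Z_n$. Define $\nu_1,\dots,\nu_{n+1}$ in the same way on the odd qubits.

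Each family consists of $n+1$ anticommuting Hermitian involutions, and every $\mu_j$ commutes with every $\nu_l$. We write $\doteq$ for equality up to a phase.

**Lemma 1.** (i) There is a Clifford circuit $D$ with $n-1$ CNOT gates such that

$$Da_jD^\dagger=\nu_1\mu_j,\qquad Db_jD^\dagger=i\nu_1\nu_{j+1}\qquad(1\le j\le n). \tag{2}$$

(ii) There is a Clifford circuit $W$ on the odd register, with $m-1$ CNOT gates, such that $W\nu_j\nu_{j+1}W^\dagger=\nu_{j+1}\nu_{j+2}$ for $1\le j<n$.

*Proof.* (i) Let $K$ be the CNOT ladder

$$|x_1,\dots,x_n\rangle\mapsto|x_1,\;x_1\oplus x_2,\;\dots,\;x_{n-1}\oplus x_n\rangle .$$

With the convention $X_{n+1}=I$, conjugation by $K$ gives

$$X_j\mapsto X_jX_{j+1},\qquad Z_1\mapsto Z_1,\qquad Z_jZ_{j+1}\mapsto Z_{j+1}.$$

Before $K$, apply single-qubit Clifford gates that act, up to sign, as $(X,Y)\mapsto(X,Z)$ on odd qubits and $(X,Y)\mapsto(Z,X)$ on even qubits. The combined circuit has the following action, up to phases.

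| Operator | Image, $j$ odd | Image, $j$ even | In register form |
|---|---|---|---|
| $a_ja_{j+1}\doteq Y_jX_{j+1}$ | $Z_{j+1}$ | $X_jX_{j+2}$ | $\mu_j\mu_{j+1}$ |
| $b_jb_{j+1}\doteq X_jY_{j+1}$ | $X_jX_{j+2}$ | $Z_{j+1}$ | $\nu_{j+1}\nu_{j+2}$ |

Also $a_1\mapsto X_1X_2=\nu_1\mu_1$ and $b_1\mapsto Z_1\doteq\nu_1\nu_2$. Induction on $j$ gives (2) up to phases. These phases are signs, because both sides are Hermitian.

Conjugation by the Pauli string $\Pi a_j$ reverses $a_j$ and fixes the other $2n-1$ operators. The string $\Pi b_j$ does the same for $b_j$. An initial Pauli layer therefore corrects all signs.

(ii) Apply a Hadamard gate to each qubit of the register, followed by the $m$-qubit ladder. In register indices, with $X_{m+1}=I$, this sends $Z_k\mapsto X_kX_{k+1}$ for $k\le m$ and $X_kX_{k+1}\mapsto Z_{k+1}$ for $k<m$. That is the claim up to signs. The $n-1$ Pauli strings involved are independent, so a Pauli layer corrects the signs. ∎

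After $D$, every rotation among the $a_j$ acts only on the even register. Every rotation among the $b_j$ acts only on the odd register.

### 3.3. Exact Focusing

For $T\in SO(2m+1)$, let $V_\mu(T)$ be the register unitary that conjugates $\mu(v)$ to $\mu(Tv)$. It is unique up to phase, because the $\mu_j$ generate all operators on the register. Define $V_\nu(T)$ likewise.

A *block* is an $SO(4)$ rotation of the coordinates $2k-1,\dots,2k+2$. It acts on two neighbouring register qubits and costs two CNOT gates (Appendix A).

Suppose two orthonormal vectors are supported on the coordinates of $q\ge2$ consecutive qubits. Their projections to the last four of these coordinates span at most a plane, so one block clears the last two coordinates of both. Continuing leftwards, $q-1$ blocks send the vectors to the first two coordinate vectors of the range. We call this a *sweep*.

**Lemma 2.** Every $V_\mu(T)$ with $T\in SO(2m+1)$ has a circuit with $m(m-1)$ CNOT gates, in a pattern independent of $T$.

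*Proof.* Rotations of the last three coordinates are single-qubit gates (Appendix A). This settles $m=1$.

For $m>1$, take the first two columns of $T$. Their projections to the last three coordinates span at most a plane, so a single-qubit gate clears coordinate $2m+1$ of both. A sweep of $m-1$ blocks then reduces $T$ to $I_2\oplus T'$, with $T'\in SO(2m-1)$.

The bilinears in $\mu_3,\dots,\mu_{2m+1}$ are those of a register with $m-1$ qubits. Induction gives $m(m-1)/2$ blocks in total, and we invert the reduction. ∎

### 3.4. Synthesis of the Architecture

Put $\Lambda=\mathrm{diag}(1,-1,1,\dots,-1,1)$, of size $n+1$.

> **Algorithm 1: preparation of $|R\rangle$**
>
> 1. Set $T=\begin{pmatrix}0&\pm1\\R^{\mathsf T}&0\end{pmatrix}\Lambda$, choosing the sign so that $\det T=1$.
> 2. Prepare $(|00\rangle+|11\rangle)/\sqrt2$ on each pair $(2k-1,2k)$. Call the result $|\Omega\rangle$.
> 3. Apply $V_\nu(T)$ to the odd register, using Lemma 2.
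> 4. Apply $D^\dagger$.

*Proof of Theorem 1.* (a) On $|\Omega\rangle$, an operator on one register acts as its transpose on the other. Since $\mu_l^{\mathsf T}=(-1)^{l+1}\mu_l$, we have $\mu(w)|\Omega\rangle=\nu(\Lambda w)|\Omega\rangle$. Hence $|\phi\rangle=V_\nu(T)|\Omega\rangle$ satisfies

$$\mu(w)|\phi\rangle=\nu(T\Lambda w)|\phi\rangle .$$

For $w=(Ru,0)$ we have $T\Lambda w=(0,u)$. By (2),

$$D\big(a(Ru)+ib(u)\big)D^\dagger|\phi\rangle=\nu_1\big(\mu(Ru,0)-\nu(0,u)\big)|\phi\rangle=0 .$$

So $D^\dagger|\phi\rangle=|R\rangle$. The CNOT count is $m+m(m-1)+(n-1)=n^2/4+n-1$.

(b) The gate $Z_1$ implements $O=\mathrm{diag}(-1,1,\dots,1)$, so we may assume $\det O=1$. The unitary $V_\nu(1\oplus O)$ fixes $\nu_1$. Therefore (2) gives

$$U_O=D^\dagger\,V_\mu(O\oplus1)\,V_\nu(1\oplus O)\,D .$$

The count is $2(n-1)+2m(m-1)=n^2/2+n-2$.

(c) Rotations of adjacent coordinates generate $SO(n)$. By Lemma 1(ii), the last identity can be written as

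$$U_O=D^\dagger W\;V_\mu(O\oplus1)\,V_\nu(O\oplus1)\;W^\dagger D . \tag{3}$$

If $O$ is a product of $L$ blocks and of rotations within single register qubits, this costs $3n-4+4L$ CNOT gates.

First let $k=2r$. Choose an orthonormal basis $v_1,\dots,v_k$ of the occupied space in echelon form, with $v_l$ supported on the first $n-k+l$ coordinates. A sweep of $m-r$ blocks sends $v_1,v_2$ to $e_1,e_2$. The other vectors keep their trailing zeros, and by orthogonality they now vanish in the first two coordinates. After $r$ such sweeps, the occupied space is $\mathrm{span}(e_1,\dots,e_k)$. Thus $4L=4r(m-r)=k(n-k)$.

Now let $k=2r-1$. Add a unit vector orthogonal to the occupied space and apply the even case. The added vector then lies in the first $2r$ coordinates. Another $r-1$ blocks send it to $e_{2r}$, or a single-qubit rotation does if $r=1$. Thus

$$4L=(k+1)(n-k-1)+2(k-1)=k(n-k)+n-3 .$$

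In both cases, take $O$ to be the inverse of the reduction. The total is at most $k(n-k)+4n$.

(d) We use two published facts.

- Any product of nearest-neighbour matchgates on $m$ qubits can be rewritten as $m$ layers of disjoint such gates (Kökcü et al., 2022). These gates are our blocks.
- Prefix sums of $n$ bits can be computed in place with $O(n)$ XOR operations in depth $O(\log n)$ (Brent and Kung, 1982).

By the first fact, the two middle factors of (3) run in parallel in CNOT depth $2m=n$, with $n^2/2+O(n)$ CNOT gates in total. The ladders in $D$ and $W$ are inverses of prefix sums, so the second fact applies to them.

Finally, (a)–(c) need at most one QR factorization and $O(n^2)$ block updates, each costing $O(n)$ operations. Every CNOT gate joins neighbours in the full chain or neighbours in a register. ∎

## 4. Results and Performance Analysis

### 4.1. Comparison Framework

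Table 1 compares Theorem 1 with the exact constructions of Section 2.3. The state bound is smaller for every even $n\ge6$, and the orbital-rotation count for every even $n\ge4$.

**Table 1.** CNOT costs of exact architectures.

| Target | Earlier construction | This work |
|---|---|---|
| Real Gaussian state | $n(n-1)/2$ | $n^2/4+n-1$ |
| Real orbital rotation | $n(n-1)$ | $n^2/2+n-2$ |
| Real Slater determinant | $2k(n-k)-O(n)$ | $k(n-k)+4n$ |
| Depth of a real orbital rotation | $2n$ | $n+O(\log n)$ |

We now turn to the VQE tasks of Yu et al. (2024). Their spin Hamiltonians are sums over $n$ bonds, which we read with periodic boundaries.

### 4.2. Task I: Ising and XY Rings of Any Size

**Corollary 1.** For even $n\ge4$ and arbitrary real coefficients, Algorithm 1 prepares an exact ground state of

$$H=\sum_{j=1}^n\big(J_jX_jX_{j+1}+J'_jY_jY_{j+1}+h_jZ_j\big),$$

where indices are taken modulo $n$. The matrix $R$ is obtained from two singular value decompositions of size $n$.

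*Proof.* Direct multiplication gives $Z_j=-ia_jb_j$ and, for $j<n$,

$$X_jX_{j+1}=ia_{j+1}b_j,\qquad Y_jY_{j+1}=ia_jb_{j+1}.$$

The boundary terms are $X_nX_1=-ia_1b_n\Pi$ and $Y_nY_1=-ia_nb_1\Pi$. So in the sector $\Pi=p$, the Hamiltonian agrees with $\sum_{j,k}(M_p)_{jk}\,ia_jb_k$ for a real matrix $M_p$.

Write $M_p=\sum_l\sigma_lu_lv_l^{\mathsf T}$. The quadratic operator becomes $\sum_l\sigma_l\,ia(u_l)b(v_l)$. Its eigenbasis consists of the states $|R\rangle$ with $R=\sum_l\delta_lu_lv_l^{\mathsf T}$ and $\delta_l=\pm1$. Such a state has energy $-\sum_l\delta_l\sigma_l$ and parity $\det R$.

To minimize within sector $p$, take all $\delta_l=1$. If the parity is wrong, reverse the sign at a smallest singular value. Then choose the lower of the two sectors. ∎

Fixing the architecture also loses nothing in a wider search. Consider circuits of any depth that apply the gates $e^{i\theta Y_jX_{j+1}}$ and $e^{i\theta X_jY_{j+1}}$, with $j<n$, to a basis state. These gates rotate the $a$ and $b$ operators separately, so every output is some $|R\rangle$. For *any* loss function of the output state, Algorithm 1 can therefore attain every value that this search space attains.

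### 4.3. Task II: The Six-Qubit TFIM

The benchmark is $H=\sum_{j=1}^6(Z_jZ_{j+1}-X_j)$. Conjugating by Hadamard gates puts it in the form of Corollary 1, with $M_p=I+S_p$. Here $S_pe_j=e_{j+1}$ for $j<6$, and $S_pe_6=-pe_1$.

The singular values sum to $2(\sqrt6+\sqrt2)$ for $p=1$, and to the smaller value $4+2\sqrt3$ for $p=-1$. Since $\det M_1=2>0$, the orthogonal polar factor of $M_1$ has the required parity. The ground energy is therefore $-2(\sqrt6+\sqrt2)$. The polar factor is the principal square root of $S_1$, with entries

$$R_{jk}=\frac{(-1)^{j-k+1}}{6\sin\big((2j-2k-1)\pi/12\big)} .$$

Algorithm 1 uses 14 CNOT gates here. Merging the filtering and focusing steps saves two more.

**Theorem 2.** Every real Gaussian state on six qubits is prepared by one fixed pattern of 12 CNOT gates, with 15 rotation angles and single-qubit Clifford gates.

*Proof.* We disentangle $|R\rangle$ and then reverse the circuit.

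Say that a qubit *holds* two operators if the gates applied so far conjugate them to its two Jordan–Wigner operators, up to order and signs. We also say that it holds their span. Initially qubit $j$ holds $a_j,b_j$. Two neighbouring qubits can exchange one held operator each with a single CNOT gate (Appendix A). Put $E_l=\mathrm{span}(e_{2l-1},e_{2l})$.

*Step 1 (3 CNOT gates).* Make one exchange on each of the pairs $(1,2)$, $(3,4)$ and $(5,6)$, so that the six qubits hold

$$a(E_1),\quad b(E_1),\quad b(E_2),\quad a(E_2),\quad a(E_3),\quad b(E_3).$$

*Step 2 (4 CNOT gates).* Two four-dimensional subspaces of $\mathbb R^6$ share a plane. Choose a plane

$$B\subseteq(E_1+E_2)\cap R^{-1}(E_2+E_3)$$

with orthonormal basis $w_1,w_2$. Let $F$ be the orthogonal complement of $B$ in $E_1+E_2$, and $G$ that of $RB$ in $E_2+E_3$.

A block on qubits $(2,3)$ makes qubit 3 hold $b(w_1),b(w_2)$ and qubit 2 hold $b(F)$. A block on $(4,5)$ makes qubit 4 hold $a(Rw_1),a(Rw_2)$ and qubit 5 hold $a(G)$.

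The two stabilizers $-ia(Rw_l)b(w_l)$ have become independent Pauli operators on qubits 3 and 4. Their product is $\pm Z_3Z_4$. These two qubits therefore factor out as a stabilizer state of definite parity.

*Step 3 (2 CNOT gates).* The matrix $R$ maps $B^\perp=F\oplus E_3$ onto $(RB)^\perp=E_1\oplus G$. The cosine–sine decomposition gives orthonormal bases $f_l,h_l,x_l,g_l$ $(l=1,2)$ of $F,E_3,E_1,G$, respectively, such that

$$Rf_l=\cos\theta_l\,x_l+\sin\theta_l\,g_l,\qquad Rh_l=-\sin\theta_l\,x_l+\cos\theta_l\,g_l . \tag{4}$$

Align the held operators with these bases by $Z$ rotations on qubits 1, 2, 5 and 6. After one exchange on $(1,2)$ and one on $(5,6)$, these four qubits hold

$$\{a(x_1),b(f_1)\},\quad\{a(x_2),b(f_2)\},\quad\{a(g_2),b(h_2)\},\quad\{a(g_1),b(h_1)\}.$$

*Step 4 (3 CNOT gates).* By (4), the stabilizers for $u=f_2$ and $u=h_2$ involve only qubits 2 and 5 and the string $Z_3Z_4$. That string is a known sign. Up to single-qubit Clifford gates, these are the stabilizers of the two-site state (1) for a rotation by $\theta_2$, namely

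$$\cos(\theta_2/2)|00\rangle-\sin(\theta_2/2)|11\rangle .$$

So the pair $(2,5)$ factors out with definite parity. The same argument then applies to $(1,6)$, with angle $\theta_1$. Each of the three pairs costs one CNOT gate.

The total is $3+4+2+3=12$ CNOT gates.

The two blocks have six angles each. Their final $Z$ rotations on qubits 3 and 4 merge into one, because $Z_3Z_4$ is fixed. The rotations on qubits 2 and 5 in Step 3 merge into the blocks. The rotations on qubits 1 and 6 and the angles $\theta_1,\theta_2$ remain, giving $12-1+2+2=15$. ∎

The matchgate normal form uses 15 CNOT gates at this size. Our angle count is minimal for the whole family, since $\dim O(6)=15$.

### 4.4. Task III: The Five-Qubit Heisenberg Model

This model is interacting, so it needs a separate construction. Here the useful symmetry is a reflection of the ring. Index the qubits modulo 5, and let

$$H=\sum_{j=0}^4\big(X_jX_{j+1}+Y_jY_{j+1}+Z_jZ_{j+1}+Z_j\big).$$

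**Theorem 3.** The ground energy is $-4-2\sqrt5$. A ground state is prepared with 9 CNOT gates, 11 $R_Y$ rotations, and $X$ gates.

*Proof.* *The state.* Let $P$ be the sum of the five neighbouring swaps, and put $\varphi=(1+\sqrt5)/2$. On strings of Hamming weight $w$, we have $H=2P-2w$.

For $w=0$ or $5$, $P=5$. For $w=1$ or $4$, the eigenvalues of $P$ are $3+2\cos(2\pi l/5)\ge1$. All four sectors have energy at least $-6$.

For $w=2$, use the basis $u_j=X_{j+2}X_{j-2}|0^5\rangle$ and $v_j=X_{j+1}X_{j-1}|0^5\rangle$. Then

$$Pu_j=3u_j+v_{j+2}+v_{j-2},\qquad Pv_j=v_j+u_{j+2}+u_{j-2}+v_{j+2}+v_{j-2}.$$

A Fourier transform reduces $P$ to the matrices

$$\begin{pmatrix}3&c\\c&1+c\end{pmatrix},\qquad c\in\{2,\ \varphi^{-1},\ -\varphi\}.$$

The first two are positive definite. The third has least eigenvalue $1-\sqrt5$, with eigenvector $(1,\varphi^2)$. The operator $X^{\otimes5}$ commutes with $P$ and exchanges weights 2 and 3. Hence the ground energy is $2(1-\sqrt5)-6$, attained at weight 3.

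The sequence $(f_0,\dots,f_4)=(0,\varphi,1,-1,-\varphi)$ satisfies $f_{j+2}+f_{j-2}=-\varphi f_j$. So $X^{\otimes5}\Psi$ is a ground state, where $\Psi=2\sum_jf_j(u_j+\varphi^2v_j)$. Using $\varphi^3-1=2\varphi$ and $\varphi^3+1=2\varphi^2$, one checks by expansion that

$$\Psi=\Big[(X_4-X_1)(2X_0-X_2-X_3)+\varphi^3(X_2-X_3)(2X_0-X_1-X_4)\Big]|0^5\rangle . \tag{5}$$

*A four-CNOT module.* Write $r(t)=R_Y(2t)$ and $\chi=\arctan\big(\tan^2(\pi/8)\big)$. Let qubit $i$ start in $|0\rangle$ and qubit $j$ in $|\ell\rangle$. The module $\mathcal G_{ij}$ applies the following gates in order.

1. $r(\pi/6)$ on $j$.
2. $r(3\pi/8-\chi/2)$ on $i$, then $\mathrm{CNOT}_{j\to i}$, then $r(-3\pi/8-\chi/2)$ on $i$.
3. $\mathrm{CNOT}_{i\to j}$, then $r(-\pi/8)$ on both qubits.
4. $\mathrm{CNOT}_{j\to0}$, then $\mathrm{CNOT}_{i\to j}$, then $X_j$.

Write kets in the order $(i,j)$. Line 2 and the CNOT gate of line 3 give

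$$|00\rangle\mapsto\cos\chi\,|00\rangle-\sin\chi\,|11\rangle,\qquad|01\rangle\mapsto\frac{|01\rangle-|10\rangle}{\sqrt2}.$$

With $|t_\pm\rangle=r(\pm\pi/8)|0\rangle$, the first image equals $(|t_-t_+\rangle+|t_+t_-\rangle)/\sqrt3$. The second is invariant under equal rotations of both qubits. After line 3 the two images are therefore

$$\eta_+=\frac{|{-}\rangle|0\rangle+|0\rangle|{-}\rangle}{\sqrt3},\qquad\eta_-=|{-}\rangle|0\rangle-|0\rangle|{-}\rangle,$$

where $|{-}\rangle=(|0\rangle-|1\rangle)/\sqrt2$. Including line 1, the inputs $\ell=0$ and $\ell=1$ give

$$\frac{\sqrt3\,\eta_++\eta_-}{2}=\frac{|00\rangle-|10\rangle}{\sqrt2},\qquad\frac{-\eta_++\sqrt3\,\eta_-}{2}=\frac{2|01\rangle-|00\rangle-|10\rangle}{\sqrt6}.$$

Line 4 sends $|00\rangle$ to $|01\rangle$ and fixes $|10\rangle$. It sends $|01\rangle$ to $|00\rangle$ while flipping qubit 0. So if qubit 0 starts in $|y\rangle$, the module outputs

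$$\frac{X_j-X_i}{\sqrt2}\,|00\rangle|y\rangle\quad(\ell=0),\qquad\frac{2X_0-X_i-X_j}{\sqrt6}\,|00\rangle|y\rangle\quad(\ell=1).$$

*The circuit.* Apply $r(\arctan\varphi^3)$ to qubit 4, then $\mathrm{CNOT}_{4\to2}$, then $X_2$. This prepares a multiple of $|0\rangle_4|1\rangle_2+\varphi^3|1\rangle_4|0\rangle_2$. Applying $\mathcal G_{14}$ and $\mathcal G_{32}$ yields the normalized state (5). Finish with $X^{\otimes5}$.

The circuit has $1+4+4=9$ CNOT gates and $1+5+5=11$ rotations. ∎

We know of no earlier exact circuit this small. Any architecture that reaches all five-qubit states needs at least 13 CNOT gates (Appendix B).

The remaining benchmark, H₂, has a standard solution. Its minimal-basis ground state is a real combination of two determinants, and hence of two four-bit strings. One $R_Y$ rotation, at most three CNOT gates, and $X$ gates prepare it.

**Table 2.** The three VQE tasks. QUEST-A values are those reported by Yu et al. (2024). Our angle counts exclude single-qubit Clifford gates.

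| System | QUEST-A error | QUEST-A parameters | Our error | Our angles | Our CNOT gates |
|---|---|---|---|---|---|
| H₂ (standard circuit) | $5.9\times10^{-15}$ | 105 | 0 | 1 | 3 |
| Heisenberg | $1.7\times10^{-14}$ | 175 | **0** | **11** | **9** |
| TFIM | $2.8\times10^{-8}$ | 420 | **0** | **15** | **12** |

The first two QUEST-A errors are already near floating-point precision, so the gain there is in circuit size.

## 5. Discussion

Theorem 1 applies beyond these benchmarks. Real Slater determinants are the usual Hartree–Fock starting states, and real orbital rotations occur as basis changes in simulations of interacting electrons. Part (b) holds for every input state, so it can replace a real Givens network inside any larger circuit. The leading gate counts also hold on a $2\times m$ grid with one register per row, because only $O(n)$ gates need routing, each at constant cost.

The results have limits. They use a classical description of the target and its symmetry, whereas QUEST-A is a general heuristic. We make no claim about its signal-representation or classification results, or about performance under noise. We have not proved that 9 and 12 CNOT gates are minimal, and the halving is not claimed for complex orbital rotations or for strictly linear connectivity. The optimal coefficient of $n^2$ for real Gaussian states lies between $1/8$ and $1/4$, and its value remains open.

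## 6. Conclusion

The three VQE tasks of QUEST-A have exact solutions with at most 3, 9 and 12 CNOT gates. At general size, separating the two Majorana families with one CNOT ladder halves the leading cost of real Gaussian states, Slater determinants and orbital rotations. These circuits give future searches explicit targets, and they show that restricting a search to matchgates can exclude the smaller architectures.

## Appendix A. Preliminaries of Majorana Rotations

The following standard facts hold on any Jordan–Wigner chain. For $k\ne l$, conjugation by $e^{-\theta\mu_k\mu_l/2}$ rotates the plane of $\mu_k,\mu_l$ by $\theta$ and fixes the other operators.

**Single-qubit rotations.** The product $\mu_{2k-1}\mu_{2k}$ is $iZ$ on the $k$-th qubit. The three bilinears in $\mu_{2m-1},\mu_{2m},\mu_{2m+1}$ are proportional to $X$, $Y$ and $Z$ on the last qubit.

**Exchanges.** A bilinear with one operator from each of two neighbouring qubits is proportional to $\sigma\otimes\tau$, with $\sigma,\tau\in\{X,Y\}$. The quarter turn $e^{\pm i\pi\,\sigma\otimes\tau/4}$ exchanges the two operators up to sign. It equals one CNOT gate up to single-qubit Clifford gates.

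**Blocks.** The Cartan (cosine–sine) decomposition writes every element of $SO(4)$ as $K_1AK_2$. Here $K_1,K_2\in SO(2)\times SO(2)$, and $A$ rotates the planes $(2,3)$ and $(1,4)$. The outer factors are four $Z$ rotations. The middle factor is $e^{i(\alpha XX+\beta YY)}$, which single-qubit Clifford gates turn into

$$e^{i(\alpha XX+\beta ZZ)}=\mathrm{CNOT}\,\big(e^{i\alpha X}\otimes e^{i\beta Z}\big)\,\mathrm{CNOT}.$$

A block therefore has two CNOT gates and six angles.

## Appendix B. Ablation Analysis and Lower Bounds

**Filtering without blocks.** By the table in Lemma 1, $D$ turns each Givens rotation into one $Z$ rotation and, except at the end of the chain, one $XX$ rotation. Compiled gate by gate, this still costs two CNOT gates. The saving requires the block elimination of Lemma 2.

**Blocks without filtering.** Blocks on the original chain are nearest-neighbour matchgates. Langer et al. (2026) determine optimal counts in that model. The short argument below confirms that restricting to real states does not lower the leading term.

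**Proposition 1.** For almost every $R\in O(n)$, preparing $|R\rangle$ from a basis state takes at least $n(n-1)/4$ nearest-neighbour matchgates.

*Proof.* Let $\Gamma$ be the antisymmetric covariance matrix of the state, in the order $a_1,b_1,\dots,a_n,b_n$. Equation (1) gives $\langle-ia_jb_k\rangle=R_{jk}$ and shows that the $aa$ and $bb$ entries vanish.

Up to sign, the lower-left $2j\times2j$ minor of $\Gamma$ is therefore the product of the lower-left and upper-right $j\times j$ minors of $R$. These are nonzero for signed antidiagonal matrices, which occur in both components of $O(n)$. By analyticity, they are all nonzero for almost every $R$.

Let $Q\subset GL(2n,\mathbb R)$ be the block upper triangular group with $2\times2$ diagonal blocks. Let $Q_j\supset Q$ be obtained by merging diagonal blocks $j$ and $j+1$, so that $\dim Q_j/Q=4$. A circuit with $g$ matchgates gives

$$\Gamma=G_g\cdots G_1\,\Gamma_0\,G_1^{\mathsf T}\cdots G_g^{\mathsf T},\qquad\Gamma_0\in Q .$$

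Hence $\Gamma$ lies in a product of $2g$ groups $Q_j$. This product has dimension at most $\dim Q+8g$, and it is invariant under multiplication by $Q$ on either side.

By block Gaussian elimination, the matrices whose lower-left $2j\times2j$ minors are all nonzero form a single open double coset of $Q$. The product contains $\Gamma$, so it contains this coset. The coset has dimension $4n^2=\dim Q+2n(n-1)$. Thus $8g\ge2n(n-1)$. ∎

Counting each block as one gate, Algorithm 1 uses $n^2/8+5n/4-1$ two-qubit gates. This is asymptotically half the matchgate minimum.

**Unrestricted architectures.** We use the parameter count of Shende et al. (2004). A $Z$ rotation commutes through the control of a CNOT gate, and an $X$ rotation through its target. So an ancilla-free pattern of $N$ CNOT gates reaches a set of states of dimension at most $2n+4N$.

There are finitely many patterns for each $N$, and the states $|R\rangle$ form a manifold of dimension $n(n-1)/2$. Almost every $|R\rangle$ therefore needs

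$$N\ge\frac{n(n-5)}{8}.$$

Theorem 1(a) is within a factor $2+o(1)$ of this bound. For the 62-dimensional set of all five-qubit states, the same count gives $N\ge13$.
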